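\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\mcM{{\mathcal M}}
\def\mcC{{\mathcal C}}
\def\oM{{\overline{\mathcal M}}}
\def\mbQ{{\mathbb Q}}

\begin{document}

\title{Top tautological group of $\mcM_{g,n}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buryak, Shadrin and Zvonkine on the top tautological group of $\mcM_{g,n}$, by applying a parity argument to the relation $\theta^{g+1}=0$.
\end{abstract}

\section{Introduction}

This paper is about the highest nonzero degree of the tautological ring $R^*(\mcM_{g,n})$, where $\mcM_{g,n}$ is the moduli space of smooth $n$-pointed curves of genus $g\ge 2$.

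For $n=0$ the answer was predicted by Faber \cite{Fab99}. The ring ends in degree $g-2$, where it is one-dimensional \cite{Loo95,Fab97}, and the classes of that degree satisfy explicit proportionalities, for which see \cite{GP98,LX09,BS11,BSS25}. For $n\ge 1$, Ionel \cite{Ion02} showed that the ring vanishes above degree $g-1$. Buryak, Shadrin and Zvonkine \cite{BSZ16} then found a basis of $R^{g-1}(\mcM_{g,n})$ and expanded every class in it. They take all the preceding results as input and solve several systems of relations among double ramification cycles.

A second proof of the hard part, $\dim R^{g-1}(\mcM_{g,n})\le n$, is due to Kramer, Labib, Lewanski and Shadrin \cite{KLLS18}. It starts from the $r$-spin relations, which rest on Givental--Teleman theory. These are continued to $r=\frac12$ and evaluated on nine types of strata, and a separate section shows that the resulting matrix is non-degenerate.

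We prove the whole theorem of \cite{BSZ16} without assuming the theorems of Looijenga and Ionel or Faber's proportionalities. Apart from standard properties of $\psi$- and $\kappa$-classes, we quote only Faber's result that $\kappa_{g-2}\ne0$ on $\mcM_g$. As in \cite{BSZ16}, it serves to show that the basis is linearly independent.

The idea is to use many marked points. The $\kappa$-classes are obtained from $\psi$-classes at additional points, so only monomials in $\psi$-classes have to be studied. Relations among them come from the identity $\theta^{g+1}=0$ on the Jacobian, pulled back by a divisor with multiplicities $a_i$ and pushed forward along at most two points. We keep only the terms that are odd in as many of the $a_i$ as possible. These terms contain no $\kappa$-classes and are given by a product formula.

The use of $\theta^{g+1}=0$ as a source of tautological relations goes back to Morita \cite{Mor89}; see also \cite{RW12,Hain13}. The work closest to ours is that of Clader, Grushevsky, Janda and Zakharov \cite{CGJZ18}, who deduced Ionel's vanishing from this identity. Adding many points, extracting coefficients in the $a_i$, and multiplying by $\psi$-classes to remove boundary terms all appear there. The maps $\ell_s$ below are adapted from \cite[Section~2]{BSZ16}. What we add is the parity argument, which reaches degree $g-1$, and the deduction in Section~\ref{sec:three}.

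\subsection{Tautological ring}

Cohomology has rational coefficients. On the space $\oM_{g,n}$ of stable curves, let $\psi_i$ be the cotangent line class at the $i$-th point, and put
$$
\kappa_{k_1,\ldots,k_m}:=\pi_*\left(\psi_{n+1}^{k_1+1}\cdots\psi_{n+m}^{k_m+1}\right),\qquad k_j\ge0,
$$
where $\pi\colon\oM_{g,n+m}\to\oM_{g,n}$ is the forgetful map. The restrictions of the classes $\psi_i$ and $\kappa_k$ generate $R^*(\mcM_{g,n})\subset H^{2*}(\mcM_{g,n})$. As a vector space, this ring is spanned by the products $\prod\psi_i^{d_i}\cdot\kappa_{k_1,\ldots,k_m}$ with $m\ge 0$. For this and the other standard facts used below, see \cite{AC96}.

\subsection{Generalized socle and top intersection properties}

\begin{thm}[\cite{BSZ16}]\label{thm:main}
Let $g\ge2$ and $n\ge1$.
\begin{itemize}
\item \emph{(Generalized socle)} The group $R^k(\mcM_{g,n})$ is zero for $k\ge g$, and $\psi_1^{g-1},\ldots,\psi_n^{g-1}$ is a basis of $R^{g-1}(\mcM_{g,n})$.
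\item \emph{(Generalized top intersection)} For non-negative integers $d_i$, $k_j$ with $\sum d_i+\sum k_j=g-1$,
\begin{multline*}
\prod_{i=1}^n\psi_i^{d_i}\cdot\kappa_{k_1,\ldots,k_m}=\frac{(2g-1)!!}{\prod_i(2d_i+1)!!\prod_j(2k_j+1)!!}\,\frac{(2g-3+n+m)!}{(2g-2+n)!}\\
\times\sum_{i=1}^n\frac{(2g-2+n)d_i+\sum_j k_j}{g-1}\,\psi_i^{g-1}.
\end{multline*}
\end{itemize}
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:points} compares the rings $R^*(\mcM_{g,n})$ for different $n$. In Section~\ref{sec:three} we state two lemmas and one relation, and derive the theorem from them. Sections~\ref{sec:theta} and~\ref{sec:technical} supply the identity $\theta^{g+1}=0$ and the parity argument. The three statements are proved in Section~\ref{sec:proofs}.

\section{Adding and forgetting marked points}\label{sec:points}

Here we embed all the rings $R_n:=R^*(\mcM_{g,n})$, $n\ge0$, in a single ring and construct projections onto them.

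The pullback $R_n\to R_{n+1}$ sends $\psi_i$ to $\psi_i$ and $\kappa_k$ to $\kappa_k-\psi_{n+1}^k$. So each $\alpha\in R_{n+1}$ is a polynomial in $\psi_{n+1}$ over $R_n$. In particular, it extends to a class $\bar\alpha$ on the universal curve $\pi\colon\mcC_{g,n}\to\mcM_{g,n}$, which we view as an open part of $\oM_{g,n+1}$. Two extensions differ by a push-forward from the $n$ disjoint sections, and $\psi_{n+1}$ restricts to zero on these. Hence
$$
\tau_n\colon R_{n+1}\to R_n,\qquad \tau_n(\alpha):=\pi_*(\psi_{n+1}\bar\alpha),
$$
is well defined. It is $R_n$-linear and sends $\psi_{n+1}^k$ to $\kappa_k$.

Since $\tau_n(1)=2g-2+n\ne0$, the pullback $R_n\to R_{n+1}$ is injective. Put $R:=\bigcup_nR_n$. This ring is generated over $R_0$ by $\psi_1,\psi_2,\ldots$, and finite permutations of the labels act on it, fixing $R_0$. Writing $\kappa^{(n)}$ for the $\kappa$-classes of $\mcM_{g,n}$, we have in $R$
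\begin{equation}\label{eq:kappa}
\kappa_k^{(n)}=\kappa_k^{(0)}+\psi_1^k+\cdots+\psi_n^k.
\end{equation}

Composing the projections $\tau_N/(2g-2+N)$ for $N\ge n$ gives an $R_n$-linear projection $E_n\colon R\to R_n$. It satisfies
\begin{equation}\label{eq:E}
E_n\left(\psi_{n+1}^{k_1}\cdots\psi_{n+m}^{k_m}\right)=\frac{(2g-3+n)!}{(2g-3+n+m)!}\,\kappa^{(n)}_{k_1,\ldots,k_m}.
\end{equation}
To see this, forget the points one at a time. On $\oM_{g,N+1}$ we have $\psi_{N+1}\psi_j=\psi_{N+1}\pi^*\psi_j$ for $j\le N$, so
$$
\pi_*(\psi_{n+1}\cdots\psi_{N+1}\bar\alpha)=\psi_{n+1}\cdots\psi_N\cdot\pi_*(\psi_{N+1}\bar\alpha).
$$
If $\bar\alpha$ extends $\alpha\in R_{N+1}$, the last factor extends $\tau_N(\alpha)$, and \eqref{eq:E} follows.

By \eqref{eq:E}, the map $E_n$ is invariant under permutations of the labels greater than $n$. By \eqref{eq:kappa} and \eqref{eq:E}, if $\alpha=p(\psi_{n+1})$ for a polynomial $p$ over $R_n$, then
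\begin{equation}\label{eq:shift}
E_{n+1}(p(\psi_j))=\frac{\tau_n(\alpha)+\alpha}{2g-1+n}\qquad\text{for } j>n+1.
\end{equation}

Finally, for each label $s$ define
$$
\ell_s:=\pi_*\circ E_1\circ(1\,s)\colon R\to R_0,
$$
where $(1\,s)$ is the transposition and $\pi\colon\mcM_{g,1}\to\mcM_g$. For $\alpha\in R$ and a polynomial $p$ over $R_0$,
\begin{align}
\ell_s(\psi_s\alpha)&=(2g-2)E_0(\alpha),\label{eq:l1}\\
\ell_s(p(\psi_i))&=\frac{1+(2g-2)\delta_{is}}{2g-1}\,\pi_*p(\psi_1).\label{eq:l2}
\end{align}
The first formula holds because $\pi_*(\psi_1\,\cdot\,)=\tau_0$ and $E_0$ is invariant under all permutations. The second is clear for $i=s$. For $i\ne s$ it follows from \eqref{eq:shift} with $n=0$, since $\pi_*$ kills $R_0$.

\section{Proof of the theorem: three statements}\label{sec:three}

We now reduce Theorem~\ref{thm:main} to three statements, whose proofs are postponed to Section~\ref{sec:proofs}.

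\subsection{Three statements}

\begin{lemma}\label{lem:symmetry}
An element of $R$ fixed by all permutations of the labels greater than $n$ lies in $R_n$.
\end{lemma}

\begin{lemma}\label{lem:diagonal}
If $\alpha\in R_1$ satisfies $\psi_2\alpha=0$ and $\pi_*\alpha=0$, then $\alpha=0$.
\end{lemma}

Let $d=(d_1,d_2,\ldots)$ be a sequence of non-negative integers with finite sum $|d|$. Put
$$
\Psi(d):=\prod_i(2d_i+1)!!\,\psi_i^{d_i}\in R.
$$

\begin{proposition}[Main relation]\label{prop:relation}
Let $r\ge0$ and $|d|=g+1-2r$. For distinct labels $i_1,j_1,\ldots,i_r,j_r$,
$$
\Psi(d)\prod_{t=1}^r\bigl((2d_{i_t}+3)\psi_{i_t}-(2d_{j_t}+3)\psi_{j_t}\bigr)=0.
$$
\end{proposition}

Let $e_i$ be the unit sequences, and let $e_S:=\sum_{i\in S}e_i$. We have $\Psi(d+e_i)=(2d_i+3)\psi_i\Psi(d)$. So for distinct $i,j,k,l$ the cases $r=0,1,2$, which are all we need, read
\begin{align}
&\Psi(d)=0,&&|d|=g+1,\label{eq:r0}\\
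&\Psi(d+e_i)=\Psi(d+e_j),&&|d|=g-1,\label{eq:r1}\\
&\Psi(d+e_k+e_i)-\Psi(d+e_k+e_j)\notag\\
&\qquad=\Psi(d+e_l+e_i)-\Psi(d+e_l+e_j),&&|d|=g-3.\label{eq:r2}
\end{align}

\subsection{Vanishing above degree $g-1$}

By \eqref{eq:r1}, all classes $\Psi(d)$ with $|d|=g$ are equal. So $\psi_1^g$ is fixed by all permutations, and it lies in $R_0$ by Lemma~\ref{lem:symmetry}. Therefore
\begin{equation}\label{eq:kappazero}
\kappa^{(0)}_{g-1}=\pi_*\psi_1^g=0.
\end{equation}
Also $\psi_2\psi_1^g=0$ by \eqref{eq:r0}, so $\psi_1^g=0$ by Lemma~\ref{lem:diagonal}. Thus all $\psi$-monomials of degree at least $g$ vanish. By \eqref{eq:E}, the images of $\psi$-monomials under $E_n$ span $R_n$. Hence $R^k(\mcM_{g,n})=0$ for $k\ge g$.

In particular, Lemma~\ref{lem:diagonal} now shows that $\pi_*$ is injective on $R^{g-1}(\mcM_{g,1})$.

\subsection{Monomials in $\psi$-classes of degree $g-1$}

We show that $\Psi(d)$ is linear in $d$ in this degree:
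\begin{equation}\label{eq:linear}
\Psi(d)=\frac{(2g-1)!!}{g-1}\sum_id_i\psi_i^{g-1},\qquad|d|=g-1.
\end{equation}
Relation \eqref{eq:r2} allows us to move units between labels other than $i$ and $j$. Hence
\begin{equation}\label{eq:local}
\text{for $|d|=g-2$, the class $\Psi(d+e_i)-\Psi(d+e_j)$ depends only on $i,j,d_i,d_j$.}
\end{equation}
For $g=2$ this is trivially true.

\medskip\noindent\emph{Step 1: all exponents are at most $1$.} Let $c_{ij}$ be the class \eqref{eq:local} for $d_i=d_j=0$. Then $c_{ii}=0$ and $c_{ij}+c_{jk}=c_{ik}$. Choose a set $S$ of $g-1$ labels and put
$$
y_i:=\frac1{g-1}\Bigl(\Psi(e_S)+\sum_{j\in S}c_{ij}\Bigr).
$$
Replacing $j\in S$ by $k\notin S$ changes the bracket by $c_{kj}+c_{ik}-c_{ij}=0$, so $y_i$ does not depend on $S$. Consequently a permutation $\sigma$ sends $y_i$ to $y_{\sigma(i)}$. By Lemma~\ref{lem:symmetry} we get $y_1\in R_1$, and so $y_i=p(\psi_i)$ for a single polynomial $p$ over $R_0$. The definition gives $y_i-y_j=c_{ij}$ and $\sum_{i\in S}y_i=\Psi(e_S)$. Thus the function
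$$
F(d):=\Psi(d)-\sum_id_iy_i,\qquad|d|=g-1,
$$
vanishes when all $d_i\le1$.

\medskip\noindent\emph{Step 2: one exponent is arbitrary.} For $0\le h\le g-1$ put $w_h:=F(he_1+e_S)$, where $1\notin S$ and $|S|=g-1-h$. Since $y_j-y_k=c_{jk}$, this class does not depend on $S$. So $w_h\in R_1$ by Lemma~\ref{lem:symmetry}.

For $|d|=g-2$, formulas \eqref{eq:l1} and \eqref{eq:l2} give
$$
\frac{\ell_s(F(d+e_s))}{2d_s+3}=(2g-2)E_0(\Psi(d))-\frac{g-1}{2g-1}\,\pi_*y_1,
$$
because $(g-1)+(2g-2)(d_s+1)=(g-1)(2d_s+3)$. The right-hand side does not depend on $s$. Take $d=he_1+e_S$ with $1,2\notin S$ and compare $s=1$ with $s=2$:
$$
\frac{\pi_*w_{h+1}}{2h+3}=\frac{\ell_2(w_h)}3,\qquad 0\le h\le g-2.
$$
We know that $w_0=0$ and that $\pi_*$ is injective in degree $g-1$. By induction, all $w_h$ vanish.

\medskip\noindent\emph{Step 3: the general case.} Let $|d|=g-2$, $i\ne j$ and $d_j=0$. By \eqref{eq:local}, the difference $F(d+e_i)-F(d+e_j)$ is a relabelling of $w_{d_i+1}-w_{d_i}=0$. So moving a unit to an unoccupied label does not change $F$. Such moves lead to the case of Step~1, and therefore $F=0$. Taking $d=(g-1)e_i$ gives $(g-1)y_i=(2g-1)!!\,\psi_i^{g-1}$, which proves \eqref{eq:linear}.

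\subsection{Generalized top intersection}

By \eqref{eq:kappa}, \eqref{eq:E} and \eqref{eq:kappazero},
$$
E_n(\psi_j^{g-1})=\frac{\psi_1^{g-1}+\cdots+\psi_n^{g-1}}{2g-2+n}\qquad\text{for }j>n.
$$
Apply $E_n$ to \eqref{eq:linear} with $d=(d_1,\ldots,d_n,k_1,\ldots,k_m,0,\ldots)$. The result is
\begin{multline*}
\prod_i(2d_i+1)!!\prod_j(2k_j+1)!!\cdot\frac{(2g-3+n)!}{(2g-3+n+m)!}\prod_{i=1}^n\psi_i^{d_i}\cdot\kappa^{(n)}_{k_1,\ldots,k_m}\\
=\frac{(2g-1)!!}{g-1}\sum_{i=1}^n\Bigl(d_i+\frac{\sum_jk_j}{2g-2+n}\Bigr)\psi_i^{g-1}.
\end{multline*}
This is the formula of Theorem~\ref{thm:main}.

\subsection{Generalized socle}

We have shown that $\psi_1^{g-1},\ldots,\psi_n^{g-1}$ span $R^{g-1}(\mcM_{g,n})$. For their independence we follow \cite[Section~2]{BSZ16}. Faber proved that $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\oM_g$ and that $\int_{\oM_g}\kappa_{g-2}\lambda_g\lambda_{g-1}\ne0$ \cite[Lemmas 1 and 2]{Fab97}. Hence $\pi_*\psi_1^{g-1}=\kappa^{(0)}_{g-2}\ne0$.

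Suppose that $\sum_{i=1}^n\mu_i\psi_i^{g-1}=0$ with $\mu_i\in\mbQ$. By \eqref{eq:l2}, we have $(2g-2)\mu_s+\sum_i\mu_i=0$ for $1\le s\le n$. Summing over $s$ gives $\sum_i\mu_i=0$, and then every $\mu_s$ is zero. Theorem~\ref{thm:main} follows.

\begin{remark}
Pushing the case $n=1$ forward to $\mcM_g$ recovers Looijenga's bounds on $R^*(\mcM_g)$ and Faber's proportionalities.
\end{remark}

\section{The theta relation}\label{sec:theta}

The following fact is well known \cite{Mor89,RW12,Hain13}. We recall its standard proof.

\begin{lemma}\label{lem:theta}
Let $\pi\colon X\to B$ be a family of smooth genus $g$ curves with a section, over a smooth base. Let $Z$ be a divisor on $X$ of degree zero on the fibres. Then $\theta:=-\frac12\pi_*(Z^2)\in H^2(B)$ satisfies $\theta^{g+1}=0$.
\end{lemma}

\begin{proof}
Let $\mathcal J\to B$ be the relative Jacobian, and let $\mathcal P$ be the Poincar\'e bundle on $X\times_B\mathcal J$, trivialized along the section. Adding to $Z$ a class from $B$ does not change $\theta$. So $\theta$ is a pullback of $\Theta:=-\frac12\pi_*(c_1(\mathcal P)^2)\in H^2(\mathcal J)$.

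Multiplication by $2$ on $\mathcal J$ pulls $\mathcal P$ back to $\mathcal P^{\otimes2}$, so it multiplies $\Theta^{g+1}$ by $2^{2g+2}$. It acts on $H^q$ of each fibre by $2^q$. By the Leray spectral sequence, its eigenvalues on $H^*(\mathcal J)$ are therefore among $1,2,\ldots,2^{2g}$. Hence $\Theta^{g+1}=0$.
\end{proof}

\section{A technical lemma}\label{sec:technical}

This section contains the parity argument. A polynomial $P$ in $a_1,\ldots,a_N,b$, with coefficients in a $\mbQ$-vector space, can be written uniquely as
$$
P=\sum_{I\subset\{1,\ldots,N\}}P_I\prod_{i\in I}a_i,\qquad\text{with $P_I$ even in each of $a_1,\ldots,a_N$.}
$$

\begin{lemma}\label{lem:parity}
Suppose that $N\ge2\deg P$, that $P$ is divisible by $a_1+\cdots+a_N-rb$, and that $P_I=0$ for $|I|>r$. Then, for distinct $i_1,j_1,\ldots,i_r,j_r$,
$$
\sum_J(-1)^{|J\cap\{j_1,\ldots,j_r\}|}P_J=0,
$$
where $J$ runs over the $2^r$ sets formed by choosing one element from each pair $\{i_t,j_t\}$.
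\end{lemma}

\begin{proof}
Write $P=(\sum a_i-rb)H$. We may assume that $H\ne0$. Let $m$ be the largest size of a set $I$ with $H_I\ne0$. Then $m\le\deg H<N/2$, and
\begin{equation}\label{eq:up}
P_J=\sum_{j\in J}H_{J\setminus\{j\}}\qquad\text{for }|J|>m.
\end{equation}
For $|J|=m+1$, this linear system is given by the inclusion matrix $U_m$ of $m$-element sets in $(m+1)$-element sets. It is classical that $U_m$ is injective for $m<N/2$ \cite{Got66}. Indeed, comparing entries gives $U_m^TU_m=U_{m-1}U_{m-1}^T+(N-2m)\,\mathrm{Id}$, with $U_{-1}=0$, and this matrix is positive definite.

So $P_J\ne0$ for some $J$ of size $m+1$, which forces $m<r$. Thus \eqref{eq:up} applies to each term of the alternating sum. After this substitution every $H_{J\setminus\{j\}}$ occurs twice, with opposite signs.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:symmetry} and~\ref{lem:diagonal} and Proposition~\ref{prop:relation}}\label{sec:proofs}

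\subsection{Proof of Lemma~\ref{lem:symmetry}}

Suppose that the element $\alpha$ lies in $R_{m+1}$ with $m\ge n$. Write $\alpha=p(\psi_{m+1})$ with $p$ a polynomial over $R_m$. By invariance, $\alpha=p(\psi_{m+2})$. Applying $E_{m+1}$ and using \eqref{eq:shift}, we get $(2g-1+m)\alpha=\tau_m(\alpha)+\alpha$. So $\alpha\in R_m$, and we conclude by descending induction on $m$.\qed

\subsection{Proof of Lemma~\ref{lem:diagonal}}

The space $\mcM_{g,2}$ is the complement of the diagonal $\Delta$ in $\mcM_{g,1}\times_{\mcM_g}\mcM_{g,1}$. Let $q_1,q_2$ be the two projections. Since $\psi_2\alpha=0$, the Gysin sequence gives
$$
q_1^*\alpha\cdot q_2^*\psi_1=\Delta_*\beta
$$
for some $\beta\in H^*(\mcM_{g,1})$. Pushing forward by $q_1$ and by $q_2$, we obtain $(2g-2)\alpha=\beta=\psi_1\cdot\pi^*\pi_*\alpha=0$.\qed

\subsection{Proof of Proposition~\ref{prop:relation}}

Choose $N\ge4g+4$ larger than all labels that occur in the relation. Let $\rho\colon B\to\mcM_{g,N}$ be the $r$-th fibre power of the universal curve. It parametrizes curves with distinct points $x_1,\ldots,x_N$ and arbitrary points $z_1,\ldots,z_r$. For integers with $\sum a_i=rb$, the divisor $Z=\sum a_ix_i-b\sum z_t$ has degree zero. Expanding $-\frac12\pi_*(Z^2)$ gives
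$$
\theta=Q+b^2T+b\sum_{i=1}^Na_iD_i,
$$
where
$$
Q:=\frac12\sum_ia_i^2\psi_i,\qquad T:=\frac12\sum_tK_t-\sum_{t<t'}[z_t=z_{t'}],\qquad D_i:=\sum_t[z_t=x_i],
$$
and $K_t$ is the cotangent line class at $z_t$.

Now regard $a_i$ and $b$ as variables, and let $[\,\cdot\,]_k$ denote the component in $H^{2k}$. Put
$$
P:=\frac{\rho_*\theta^{g+1}}{(g+1)!}=\bigl[\rho_*e^\theta\bigr]_{g+1-r}.
$$
This polynomial is homogeneous of degree $2g+2$. By Lemma~\ref{lem:theta} it vanishes at all integer points of the hyperplane $\sum a_i=rb$, so it is divisible by $\sum a_i-rb$.

The part of $e^\theta$ that is odd in $a_i$ for $i\in I$ and even in the other $a_i$ equals
$$
e^{Q+b^2T}\prod_{i\in I}\sinh(ba_iD_i)\prod_{i\notin I}\cosh(ba_iD_i).
$$
It is a multiple of $\prod_{i\in I}D_i$. No point $z_t$ can coincide with two of the $x_i$, so this product is zero for $|I|>r$. Thus $P$ satisfies the hypotheses of Lemma~\ref{lem:parity}.

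For $|I|=r$, the product $\prod_{i\in I}D_i$ is the sum of the classes of the $r!$ sections of $\rho$ on which $\{z_1,\ldots,z_r\}=\{x_i\}_{i\in I}$. On each of them $T$ restricts to $\frac12\sum_{i\in I}\psi_i$, while $D_i$ restricts to $-\psi_i$ for $i\in I$ and to $0$ otherwise. Therefore
$$
P_I=r!\,\Bigl[e^Q\prod_{i\in I}u_i\Bigr]_{g+1-r},
$$
where $u_i$ is the power series
$$
u_i:=e^{b^2\psi_i/2}\,\frac{\sinh(ba_i\psi_i)}{a_i\psi_i}=b+\frac{b^3}6v_i+O(b^5),\qquad v_i:=3\psi_i+a_i^2\psi_i^2.
$$
Lemma~\ref{lem:parity} now says that $\bigl[e^Q\prod_t(u_{i_t}-u_{j_t})\bigr]_{g+1-r}=0$. The coefficient of $b^{3r}$ yields
\begin{equation}\label{eq:final}
\Bigl[e^Q\prod_{t=1}^r(v_{i_t}-v_{j_t})\Bigr]_{g+1-r}=0.
\end{equation}
Finally,
$$
e^{a_i^2\psi_i/2}=\sum_{k\ge0}\frac{a_i^{2k}}{2^kk!}\,\psi_i^k,\qquad
v_i\,e^{a_i^2\psi_i/2}=\sum_{k\ge0}\frac{a_i^{2k}}{2^kk!}\,(2k+3)\psi_i^{k+1}.
$$
So for $|d|=g+1-2r$, the coefficient of $\prod a_i^{2d_i}$ in \eqref{eq:final} is a nonzero multiple of the class in the proposition.\qed

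\end{document}
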